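\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lc}{\log\cosh}
\newcommand{\Par}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\mm}{\mathsf m}
\newcommand{\gibbs}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PM}{\varphi_{\rm PM}}
\newcommand{\AS}{A_{\rm SG}}
\newcommand{\AF}{A_{\rm FM}}

\title{Short proofs of verticality and reentrance\\below the Nishimori point in mean field}
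\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pei showed that below the Nishimori point the ferromagnetic boundary is vertical in the
Sherrington--Kirkpatrick (SK) model and reentrant in the $p$-spin models, $p\ge3$. We give short
proofs of both theorems, at full strength and without computer assistance. The hard step for SK is
to exclude a gap at the origin in the support of the Parisi measure. We do this at a single point of
the gap, using one monotonicity property of the Parisi equation, two integrations by parts and a
weighted Poincar\'e inequality. The hard step for $p\ge3$ is the sign of a difference of specific
heats. It follows from the Cauchy--Schwarz inequality, for all $p$ at once. Pei's separate example
on a decorated lattice is not treated.
\end{abstract}

\section{Introduction}

\subsection{The question}

Give the couplings of an Ising spin glass a positive mean, the bias. By gauge symmetry, a bias that
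produces no magnetization on the Nishimori line produces none at any
temperature~\cite{Nishimori1981}. Below the multicritical point, the boundary of the ferromagnetic
phase can therefore only run straight down or move toward larger bias. The first shape is called
vertical and the second reentrant. Toulouse~\cite{Toulouse} predicted the first for the SK model,
and Nishimori~\cite{NishimoriP} the second for the $p$-spin models. Pei~\cite{Pei} proved both
predictions. Each of the two proofs has one laborious step, and our aim is to replace these steps by
elementary inequalities in one variable.

\subsection{Main results}

Write $m=N^{-1}\sum_i\sigma_i$ for $\sigma\in\{\pm1\}^N$, and $\gibbs\cdot$ for the Gibbs average.

\begin{theorem}[SK: a vertical boundary; {\cite[Theorem~1.1]{Pei}}]\label{thm:sk}
Let the Gibbs weight be $\exp(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j)$, with independent
$J_{ij}\sim N(J_0/N,1/N)$, and let $T=1/\beta>0$. If $J_0\le\max(1,T)$, then $\E\gibbs{m^2}\to0$.
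If $J_0>\max(1,T)$, then $\liminf_N\E\gibbs{m^2}>0$. For all $J_0\ge1$,
\[
\limsup_N\E\gibbs{m^2}\le\bigl(12(J_0-1)\bigr)^{1/2}.
\]
\end{theorem}

The remaining assertions of the detailed versions~\cite[Theorems~3.1 and~4.1]{Pei} are proved in
Lemma~\ref{lem:curv}, Corollary~\ref{cor:line} and Theorem~\ref{thm:accum}.

For $p\ge3$ the Gibbs weight is $\exp(\beta\sum_IJ_I\sigma_I)$. Here $I$ runs over the $p$-subsets
of $\{1,\dots,N\}$, $\sigma_I=\prod_{i\in I}\sigma_i$, and the $J_I$ are independent with law
$N(j_0p!/N^{p-1},\,p!/(2N^{p-1}))$. Let $\beta_1$ be the threshold of replica symmetry breaking at
$j_0=0$. The triple point is the point $(\beta,j_0)=(\beta_1,\beta_1/2)$ of the Nishimori line
$\beta=2j_0$. Its constants $\mu$, $\AS$ and $\AF$ are those of~\cite{Pei} and are defined in
Section~\ref{sec:triple}.

\begin{theorem}[$p$-spin: reentrance; {\cite[Theorems~1.2 and~7.5]{Pei}}]\label{thm:p}
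Let $p\ge3$ be an integer and $m_1=4^{-1/(p-2)}$. Let $\mathcal M_1$ be $[-m_1,m_1]$ for even $p$
and $[-1,m_1]$ for odd $p$. Then $\AF>\AS$, and the following hold at $j_0=\beta_1/2+\delta$ for all
small enough $\delta>0$.
\begin{enumerate}
\item[\textup{(i)}] At $\beta=2j_0$, $\E\gibbs{\ind\{m\in\mathcal M_1\}}$ is exponentially small in $N$.
\item[\textup{(ii)}] At $\beta=\beta_1+\bigl(4\beta_1\mu^p\delta/(\AF-\AS)\bigr)^{1/2}$, which exceeds
$2j_0$, one has $\E\gibbs{|m|}\to0$.
\end{enumerate}
\end{theorem}

\paragraph{Scope.} The paper~\cite{Pei} also certifies numerical temperature windows on one decorated
lattice (its Theorem~1.3), and numerical instances for $p=3,4$. The two theorems above do not depend
on those results, and we do not reprove them. Our proofs use no statement from~\cite{Pei} or from
any other preprint. Apart from textbook tools, their inputs are the published facts in
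Proposition~\ref{prop:facts}.

\subsection{Relation to earlier work}

\paragraph{The SK model.} Dey and Kang~\cite{DeyKang} reduced verticality to a question about the
zero-field susceptibility, and Pei identified the susceptibility with a derivative of the Parisi
solution. That derivative equals $1/\beta$ once the support of the Parisi measure accumulates at $0$.
Accumulation is a theorem of Lopatto, and we know of three earlier routes to it. Each establishes a
shape property of the self-consistency function $\Gamma$ on a whole gap.
\begin{itemize}
\item Lopatto~\cite{Lopatto} shows that $\Gamma'''>0$ wherever $\Gamma''=0$. In its current version
the proof uses a covariance identity and five shape inequalities, obtained from maximum principles.
Two of the five are trivial on a gap at the origin. The other three involve up to five derivatives
of the Parisi solution.
\item Pei~\cite[Section~5]{Pei} shows that $\Gamma(q)/q$ is convex, by means of an integral kernel, a
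planar dynamical system and a Lyapunov function that is checked by computer.
\item Pei~\cite{Pei2} shows that $\Gamma'$ is strictly convex, starting from a curvature inequality
in another preprint.
\end{itemize}
The first and third routes exclude every gap, which is more than we prove. Our argument does not
involve $\Gamma'''$ and needs only three derivatives of the Parisi solution. Its one shape input,
Lemma~\ref{lem:shape}, is Lopatto's inequality (S2), which we prove directly in a few lines. Critical
points of $\Gamma(q)/q$ were studied for pure $p$-spin models by Zhou~\cite{Zhou}. The weighted
Poincar\'e inequality is of a classical type~\cite{Klaassen,ChenWang}. The new ingredient is
Proposition~\ref{prop:key}.

Among the easier steps, Lemma~\ref{lem:gauge} is Nishimori's inequality. Lemma~\ref{lem:curv}, the
transfer of a bound from just beyond the multicritical point, and the trial point in
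Corollary~\ref{cor:line} follow~\cite{Pei}. Lemma~\ref{lem:count} starts from the same symmetry as
the Jensen bound of~\cite{DeyKang}. It lets us prove Theorem~\ref{thm:sk} without Chen's variational
formula and concentration theorem~\cite{Chen2014}.

\paragraph{The reentrance result.} We keep the second-order comparison of free energies
from~\cite{NishimoriP,Pei}. In~\cite{Pei} the inequality $\AF>\AS$ requires interval arithmetic for
$p\le25$ and certified estimates for $p\ge26$. Nishimori~\cite{NishimoriPotts} has since obtained the
analogous sign for the replica solution of the Potts gauge glass, under a nondegeneracy assumption,
by integration by parts and Cauchy--Schwarz. Lemma~\ref{lem:sign} carries his idea over to the
$p$-spin model, and Lemma~\ref{lem:triple}, a shortening of Pei's single-crossing argument, supplies
the nondegeneracy. Part~(i) of Theorem~\ref{thm:p} is essentially due to W.-K.~Chen~\cite{Chen2019}.
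We derive it by the entropy argument of Bobkov and G\"otze~\cite{BG}.

\subsection{How the proofs go}

Suppose that the SK Parisi measure has a gap at the origin. Where $\Gamma(q)/q$ is largest on the
gap, both $\Gamma(q)/q$ and $\Gamma'(q)$ are at least $\Gamma'(0)$, while $\Gamma''(q)\le0$. After
rescaling, these are three moment inequalities for a density $e^{V(x)-x^2/2}$ on the half-line. They
bound the variance of $R=V''+V'^2$ from below and its Dirichlet energy from above. But $R$ is
nonincreasing, and this very property yields a Poincar\'e inequality that the two bounds violate.

For $p\ge3$ we construct no branches of stationary points. Just beyond $\beta_1$ the optimality
conditions leave room for only two atoms, so Taylor's formula bounds the spin-glass free energy from
below. An explicit replica-symmetric trial bounds the ferromagnetic free energy from above.

\subsection{Organization}

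Section~\ref{sec:parisi} states the published inputs. Section~\ref{sec:sk} proves
Theorem~\ref{thm:sk} from the accumulation theorem, which is proved in Section~\ref{sec:accum}.
Section~\ref{sec:p} proves Theorem~\ref{thm:p} and can be read directly after
Section~\ref{sec:parisi}.

\section{The Parisi functional}\label{sec:parisi}

Let $p\ge2$ and $\xi(q)=\xi_\beta(q)=\beta^2q^p/2$; the SK model is the case $p=2$. Let
$Z^0_N(\beta,h)$ be the partition function with centred couplings and an added term $hNm$ in the
exponent. For a probability measure $\nu$ on $[0,1]$ put $\alpha(s)=\nu([0,s])$, and define $u=u_\nu$
and $\Par$ by
\begin{gather*}
u_s+\tfrac12\xi''(s)\bigl(u_{xx}+\alpha(s)u_x^2\bigr)=0,\qquad u(1,x)=\lc x,\\
\Par(\nu,h)=\log2+u(0,h)-\frac12\int_0^1s\,\xi''(s)\alpha(s)\dd s .
\end{gather*}
Let $X_0=0$ and $\mathrm dX_s=\xi''(s)\alpha(s)u_x(s,X_s)\dd s+\sqrt{\xi''(s)}\dd W_s$, and put
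\[
\Gamma(s)=\E u_x(s,X_s)^2,\qquad G(q)=\frac12\int_q^1\xi''(s)\bigl(\Gamma(s)-s\bigr)\dd s .
\]

\begin{proposition}[Known facts]\label{prop:facts}\leavevmode
\begin{enumerate}
\item[\textup{(P1)}] $F^0(\beta,h):=\lim_NN^{-1}\E\log Z_N^0(\beta,h)=\min_\nu\Par(\nu,h)$
\cite{Guerra,Talagrand,Panchenko}, and the minimizer is unique~\cite{ACunique}.
\item[\textup{(P2)}] $u$ is even in $x$, its $x$-derivatives of positive order are bounded and jointly
continuous, $|u_x|\le1$ and $0<u_{xx}\le1$. Under weak convergence of $\nu$, the function $u$ and each
of its $x$-derivatives converge uniformly~\cite[Propositions~1 and~2]{ACprop}.
\item[\textup{(P3)}] $\Gamma'(s)=\xi''(s)\E u_{xx}(s,X_s)^2$. If $p=2$ and $\alpha=\lambda$ on an
open interval, then $\Gamma''(s)=\beta^4\E[(u_{xxx}^2-2\lambda u_{xx}^3)(s,X_s)]$
there~\cite[Proposition~3]{ACprop}, \cite[Lemma~8.4]{JT}.
\item[\textup{(P4)}] $\nu$ minimizes $\Par(\cdot,0)$ if and only if every point of $\supp\nu$ minimizes
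$G$. In that case $\Gamma(q)=q$ and $\Gamma'(q)\le1$ on $\supp\nu$
\cite[Proposition~1.1, Corollaries~3.6 and~3.10]{JT}.
\end{enumerate}
\end{proposition}

Summing over subsets instead of tuples changes the covariance by $O(1)$ and does not affect (P1). For
odd $p$ and $h\ne0$ we use only the upper bound in (P1), as does~\cite{Pei}.

Throughout, $g$ is standard Gaussian. Suppose that $\alpha=\lambda$ on $[s,s')$, and put
$\phi=u(s',\cdot)$ and $v=\xi'(s')-\xi'(s)$. The Cole--Hopf formula reads
$u(s,x)=\lambda^{-1}\log\E e^{\lambda\phi(x+\sqrt vg)}$, or $\E\phi(x+\sqrt vg)$ if $\lambda=0$.
Differentiating it twice gives
\begin{equation}\label{eq:CH}
(u_{xx}+\lambda u_x^2)(s,x)=
\frac{\E\bigl[\bigl((\phi''+\lambda\phi'^2)e^{\lambda\phi}\bigr)(x+\sqrt vg)\bigr]}
{\E e^{\lambda\phi(x+\sqrt vg)}} .
\end{equation}
When $s=0$, Girsanov's theorem shows that
\begin{equation}\label{eq:law}
X_{s'}\text{ has density proportional to }e^{\lambda\phi(x)-x^2/(2v)} .
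\end{equation}

We use three textbook facts. The first is Chebyshev's inequality: a nonincreasing and a nondecreasing
function of one random variable have covariance at most $0$, and less than $0$ if both are strictly
monotone and the variable is not constant. The second is Gaussian concentration:
$\log\E e^{t(f-\E f)}\le t^2K^2/2$ for a $K$-Lipschitz function $f$ of a standard Gaussian vector. It
applies to each log-partition function below with $K^2=O(N)$. The third is that at most
$2^Ne^{-N\I(m)}$ configurations have magnetization $m$, where
\[
\I(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)} .
\]

\section{The SK model with a Curie--Weiss bias}\label{sec:sk}

\subsection{Setting}

Put $\gamma=\beta J_0$. Up to a constant, the bias adds $\gamma Nm^2/2$ to the exponent of the centred
model. We write $Z_N(\gamma)$ and $\gibbs\cdot_{\beta,\gamma}$ for the resulting partition function
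and Gibbs average. The function $F_N(\gamma)=N^{-1}\E\log Z_N(\gamma)$ is convex, with derivative
$\frac12\E\gibbs{m^2}_{\beta,\gamma}$. In particular $\E\gibbs{m^2}$ is nondecreasing in $\gamma$, and
we may assume $J_0>0$. Let $\nu_h$ be the minimizer of $\Par(\cdot,h)$, and put
\[
\varphi(h)=F^0(\beta,h)-F^0(\beta,0),\qquad \theta=\partial_x^2u_{\nu_0}(0,0).
\]

\subsection{Upper bounds on the magnetization}

Let $S(\gamma)$ be the largest $s\in[0,1]$ with $\I(\sqrt s)\le\gamma s/2$. The series
$2\I(\sqrt s)/s=1+s/6+s^2/15+\cdots$ is strictly increasing, and it exceeds $(1+\delta)^2$ when
$s>12\delta\ge0$. Hence $S$ is continuous, and
\begin{equation}\label{eq:S}
S(\gamma)=0\quad(\gamma\le1),\qquad S\bigl((1+\delta)^2\bigr)\le12\delta\quad(\delta\ge0).
\end{equation}

\begin{lemma}[Counting bound]\label{lem:count}
For all $\beta,\gamma>0$, $\limsup_N\E\gibbs{m^2}_{\beta,\gamma}\le S(\gamma)$.
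\end{lemma}

\begin{proof}
At $\gamma=0$ the maps $J_{ij}\mapsto J_{ij}\tau_i\tau_j$, $\tau\in\{\pm1\}^N$, preserve the law of the
couplings, so the averaged Gibbs measure is uniform. Therefore
\[
\E\gibbs{e^{N(\I(m)-\gamma m^2/2)}}_{\beta,\gamma}
=\E\frac{\gibbs{e^{N\I(m)}}_{\beta,0}}{\gibbs{e^{\gamma Nm^2/2}}_{\beta,0}}
\le2^{-N}\sum_\sigma e^{N\I(m)}\le N+1 .
\]
For $\varepsilon>0$, the function $\I(m)-\gamma m^2/2$ has a positive lower bound on
$\{m^2\ge S(\gamma)+\varepsilon\}$. Apply Markov's inequality.
\end{proof}

\begin{lemma}[Nishimori's inequality]\label{lem:gauge}
$\E\gibbs{m^2}_{\beta,\beta J_0}\le\bigl(\E\gibbs{m^2}_{J_0,J_0^2}\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\tau$ be uniform on $\{\pm1\}^N$ and independent of $J$, and put $J'_{kl}=J_{kl}\tau_k\tau_l$. By
Bayes' formula, the law of $\tau$ given $J'$ is the Gibbs measure with couplings $J'$ at inverse
temperature $J_0$. Fix $i,j$, and let $c_b(J)$ be the Gibbs average of $\sigma_i\sigma_j$ with
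couplings $J$ at inverse temperature $b$. Since $c_b(J)=\tau_i\tau_jc_b(J')$, we have
$\E c_b(J)=\E[c_{J_0}(J')c_b(J')]$. Using this for $b=\beta$ and for $b=J_0$ gives
\[
\E c_\beta(J)\le\bigl(\E c_{J_0}(J')^2\bigr)^{1/2}=\bigl(\E c_{J_0}(J)\bigr)^{1/2}.
\]
Average over $i,j$ and apply Jensen's inequality.
\end{proof}

\subsection{The susceptibility, and the proof of Theorem~\ref{thm:sk}}

\begin{lemma}[Curvature at zero field]\label{lem:curv}
$2\varphi(h)/h^2\to\theta$ as $h\to0$.
\end{lemma}

\begin{proof}
Using each of $\nu_0,\nu_h$ as a trial measure in the other's problem gives
\[
u_{\nu_h}(0,h)-u_{\nu_h}(0,0)\le\varphi(h)\le u_{\nu_0}(0,h)-u_{\nu_0}(0,0).
\]
Since $\Par$ is jointly continuous, every weak limit point of $\nu_h$ as $h\to0$ minimizes
$\Par(\cdot,0)$. So $\nu_h\to\nu_0$. By (P2) and evenness, both bounds are $\theta h^2/2+o(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
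Lemmas~\ref{lem:count} and~\ref{lem:gauge} give
\begin{equation}\label{eq:upper}
\limsup_N\E\gibbs{m^2}_{\beta,\gamma}\le\Theta(\gamma):=\min\bigl\{S(\gamma),\,S(\gamma^2/\beta^2)^{1/2}\bigr\}.
\end{equation}
By~\eqref{eq:S}, this vanishes if $J_0\le T$ or $J_0\le1$, and it is at most $(12(J_0-1))^{1/2}$ if
$J_0\ge1$.

In the other direction, convexity gives $\frac\gamma2\E\gibbs{m^2}_{\beta,\gamma}\ge F_N(\gamma)-F_N(0)$.
Since $\gamma m^2/2\ge hm-h^2/(2\gamma)$, for every $h$ we get
\begin{equation}\label{eq:lower}
\frac\gamma2\liminf_N\E\gibbs{m^2}_{\beta,\gamma}\ge\varphi(h)-\frac{h^2}{2\gamma}.
\end{equation}
Theorem~\ref{thm:accum} below shows that $\theta=\min(1,1/\beta)$. So $J_0>\max(1,T)$ means
$\gamma\theta>1$, and then the right side is positive for small $h\ne0$ by Lemma~\ref{lem:curv}.
\end{proof}

\subsection{Consequences}

The detailed statements in~\cite{Pei} are phrased through Chen's formula~\cite[Theorem~1]{Chen2014},
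\[
F(\gamma):=\lim_NF_N(\gamma)=\max_{|y|\le1}\{F^0(\beta,\gamma y)-\gamma y^2/2\}.
\]
Let $\Omega(\beta,\gamma)$ be its set of maximizers.

\begin{corollary}\label{cor:line}
Every $y\in\Omega(\beta,\gamma)$ has $y^2\le\Theta(\gamma)$. If $\varepsilon>\Theta(\gamma)^{1/2}$,
then $\E\gibbs{\ind\{|m|\ge\varepsilon\}}$ is exponentially small in $N$. One has $\Omega=\{0\}$ for
$0<\gamma\le\max(1,\beta)$ and $0\notin\Omega$ for larger $\gamma$. Finally,
$\varphi(h)\le h^2/(2\max(1,\beta))$ for all $h$.
\end{corollary}

\begin{proof}
For $\gamma'>\gamma$, convexity and~\eqref{eq:upper} give
$F(\gamma')-F(\gamma)\le\frac12(\gamma'-\gamma)\Theta(\gamma')$. The trial point $\gamma y/\gamma'$
bounds the left side from below by $\frac12(\gamma'-\gamma)\gamma y^2/\gamma'$. Letting
$\gamma'\downarrow\gamma$ proves the first claim. For the second, choose $\gamma'>\gamma$ with
$\Theta(\gamma')<\varepsilon^2$ and apply Gaussian concentration to
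\[
\gibbs{\ind\{|m|\ge\varepsilon\}}_{\beta,\gamma}\le e^{-(\gamma'-\gamma)N\varepsilon^2/2}Z_N(\gamma')/Z_N(\gamma).
\]
If $\gamma\le\max(1,\beta)$, then $\Theta(\gamma)=0$. For larger $\gamma$ we saw that
$\varphi(h)>h^2/(2\gamma)$ for small $h\ne0$, so $0\notin\Omega$. The last claim is~\eqref{eq:lower} at
$\gamma=\max(1,\beta)$.
\end{proof}

In place of $S(\gamma)$, \cite[Theorem~4.1]{Pei} uses the largest $y^2\le1$ with
$\lc(\gamma y)\ge\gamma y^2/2$. That number is at least $S(\gamma)$, because
$\lc(\gamma y)\ge\gamma y^2-\I(y)$. So our bounds imply the ones stated there.

\section{Accumulation at the origin}\label{sec:accum}

\begin{theorem}[Lopatto]\label{thm:accum}
In the SK model, either $\nu_0=\delta_0$ or $0$ is an accumulation point of $\supp\nu_0$.
Consequently $\theta=\min(1,1/\beta)$.
\end{theorem}

\subsection{A monotone quantity}

\begin{lemma}\label{lem:shape}
For every $\nu$, every $s$ and every $\lambda\in[0,\alpha(s)]$, the function
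$(u_{xx}+\lambda u_x^2)(s,\cdot)$ is nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Rounding $\nu$ down to a fine grid can only increase $\alpha$, so by (P2) we may assume that $\nu$ has
finite support. Since $u_x^2$ increases on $[0,\infty)$, it is enough to treat $\lambda=\alpha(s)$. At
$s=1$ the function is $\sech^2+\tanh^2=1$.

Suppose that the lemma holds at $s'$ and that $\alpha=\lambda$ on $[s,s')$. Then
$\lambda\le\alpha(s')$, so $\phi''+\lambda\phi'^2$ is nonincreasing on $[0,\infty)$, where
$\phi=u(s',\cdot)$. By~\eqref{eq:CH} and evenness, $(u_{xx}+\lambda u_x^2)(s,x)$ is the mean of this
function under the density on $(0,\infty)$ proportional to $e^{\lambda\phi(y)-y^2/(2v)}\cosh(xy/v)$.
The $x$-derivative of the mean is the covariance with $(y/v)\tanh(xy/v)$. For $x\ge0$ this covariance
is at most $0$ by Chebyshev's inequality. Backward induction completes the proof.
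\end{proof}

\subsection{An inequality in one variable}

\begin{proposition}\label{prop:key}
Let $V$ be smooth and even, with $V',V'',V'''$ bounded and $V''>0$. Suppose that $R=V''+V'^2$ is
nonincreasing on $[0,\infty)$. Let $\E$ denote the mean under the probability density
$\rho\propto e^{V(x)-x^2/2}$ on $(0,\infty)$, and put $z=\E R$. If $\E V'^2\ge z^2$ and
$\E V''^2\ge z^2$, then
\[
\E\bigl[V'''^2-2V''^3\bigr]>0 .
\]
\end{proposition}

\begin{proof}
On $(0,\infty)$ put
\[
L=V'>0,\qquad A=V''>0,\qquad \zeta=-R'=-A'-2LA\ge0,\qquad \chi=xA+\zeta,\qquad a=\E A .
\]
We first note that
\begin{equation}\label{eq:basic}
xA\le L,\qquad L^2\le z,\qquad a\le z-z^2\le\tfrac14 .
\end{equation}
The first bound holds because $A=R-L^2$ decreases and $L(0)=0$. For the second,
$R\ge R(\infty)\ge\sup L^2$. The third follows from $a=z-\E L^2$.

\emph{Step 1: two integrations by parts.} If $f,f'$ are bounded and $f(0)=0$, then
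$\E f'=\E[(x-L)f]$. Take $f=LA^2$ and use $\zeta^2=A'^2+4LAA'+4L^2A^2$. Then take $f=L^3A$ and use
$A'=-\zeta-2LA$. The results are
\begin{align}
\E\zeta^2&=\E[A'^2-2A^3]+2\E[xLA^2]+2\E[L^2A^2],\label{eq:ibp1}\\
3\E[L^2A^2]&=\E[L^3\chi]+\E[L^4A].\label{eq:ibp2}
\end{align}
Chebyshev's inequality gives $\E[L^4A]\le a\E L^4$. From $\E A^2\ge z^2$ and $xA\le L$ we get
\[
\Var R=\E A^2-z^2+2\E[L^2A]+\E L^4\ge2\E[xLA^2]+\E L^4 .
\]
Substituting these two bounds and~\eqref{eq:ibp2} into~\eqref{eq:ibp1} yields
\begin{equation}\label{eq:step1}
\E[A'^2-2A^3]\ge\E\zeta^2-\Var R+\E\bigl[(1-\tfrac23a)L^4-\tfrac23L^3\chi\bigr].
\end{equation}

\emph{Step 2: a weighted Poincar\'e inequality.} Let $k=xL-R$. Then $k'=L+\chi>0$ and
$(L\rho)'=-k\rho$, so $\int_x^\infty k\rho=-\int_0^xk\rho=L(x)\rho(x)$. For $y<y'$, Cauchy--Schwarz gives
\[
\bigl(R(y')-R(y)\bigr)^2\le\bigl(k(y')-k(y)\bigr)\int_y^{y'}\frac{\zeta^2}{k'}\dd x .
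\]
Integrate against $\rho(y)\rho(y')$ over $\{y<y'\}$ and exchange the order of integration:
\begin{equation}\label{eq:poincare}
\Var R\le\int_0^\infty\frac{\zeta(x)^2}{k'(x)}
\iint_{y<x<y'}\bigl(k(y')-k(y)\bigr)\rho(y)\rho(y')\dd y\dd y'\dd x
=\E\frac{\zeta^2L}{L+\chi}.
\end{equation}

\emph{Step 3: a pointwise bound.} By~\eqref{eq:step1} and~\eqref{eq:poincare},
$\E[A'^2-2A^3]\ge\E Q$, where
\[
Q=\frac{\zeta^2\chi}{L+\chi}+\bigl(1-\tfrac23a\bigr)L^4-\tfrac23L^3\chi .
\]
Where $\chi\le L$, we have $Q\ge\frac13(1-2a)L^4>0$. Where $\chi>L$, the first term is at least
$\zeta^2/2$. Using $\chi\le L+\zeta$ and minimizing over $\zeta$, we find there
\[
Q\ge\tfrac12\zeta^2-\tfrac23L^3\zeta+\tfrac13(1-2a)L^4\ge\tfrac19L^4\,(3-6a-2L^2).
\]
By~\eqref{eq:basic}, $6a+2L^2\le8z-6z^2\le\frac83$. So $Q>0$ on all of $(0,\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:accum}}

Let $u$, $X$ and $\Gamma$ belong to $\nu_0$, so that $\Gamma(0)=0$ and $\Gamma'(0)=\beta^2\theta^2$.
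Suppose that $\supp\nu_0$ has a smallest positive point $q_*$. Then $\alpha=\lambda:=\nu_0(\{0\})$ on
$[0,q_*)$. By (P2) and (P3), $\Gamma\in C^2[0,q_*]$. By (P4), $\Gamma(q_*)=q_*$ and $\Gamma'(q_*)\le1$.

If $\lambda=0$, then $\Gamma''=\beta^4\E u_{xxx}^2>0$ on $(0,q_*)$, because $X_s$ has a positive density
and the bounded, strictly increasing function $u_x(s,\cdot)$ is not affine. This gives
$\Gamma'(q_*)>\Gamma(q_*)/q_*=1$, which is impossible. So $\lambda>0$, and (P4) also gives
$\Gamma'(0)\le1$.

The function $\kappa(s)=\Gamma(s)/s$ now satisfies $\kappa(0+)=\beta^2\theta^2\le1=\kappa(q_*)$, so it
attains its maximum at some $s\in(0,q_*]$. There $\kappa'(s)=0$; for $s=q_*$ this uses
$\kappa'(q_*)=(\Gamma'(q_*)-1)/q_*\le0$. Hence also $\kappa''(s)\le0$, and
\[
\Gamma'(s)=\Gamma(s)/s\ge\beta^2\theta^2,\qquad \Gamma''(s)\le0 .
\]
Put $r=\beta^2s$ and $V(x)=\lambda u(s,\sqrt r\,x)$. Then $R=\lambda r(u_{xx}+\lambda u_x^2)(s,\sqrt r\,x)$
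is nonincreasing on $[0,\infty)$ by Lemma~\ref{lem:shape}. By~\eqref{eq:law}, $|X_s|/\sqrt r$ has density
$\rho$, and~\eqref{eq:CH} at the point $(0,0)$ gives $z=\lambda r\theta$. By (P3),
\begin{gather*}
\E V'^2=\lambda^2r\,\Gamma(s)\ge z^2,\qquad \E V''^2=\lambda^2r^2\beta^{-2}\Gamma'(s)\ge z^2,\\
\E[V'''^2-2V''^3]=\lambda^2r^3\beta^{-4}\Gamma''(s)\le0 .
\end{gather*}
This contradicts Proposition~\ref{prop:key} and proves the dichotomy.

If $\nu_0=\delta_0$, then $u(0,\cdot)$ is $\lc$ plus a constant, so $\theta=1$, and (P4) gives
$\beta\le1$. Otherwise $\Gamma(q_n)=q_n$ along a sequence $q_n\downarrow0$. Then $\Gamma'(0)=1$, so
$\theta=1/\beta$, and $\beta\ge1$ by (P2). In both cases $\theta=\min(1,1/\beta)$.\qed

\section{Reentrance near the triple point}\label{sec:p}

Let $p\ge3$, let $Z_N$ be the partition function at $(\beta,j_0)$, and put
$\PM(\beta)=\Par(\delta_0,0)=\log2+\beta^2/4$. Only $O(N^{p-1})$ ordered $p$-tuples repeat an index, so
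the bias adds $\beta j_0Nm^p+O(1)$ to the exponent of the centred model, uniformly in $\sigma$.

\subsection{The triple point}\label{sec:triple}

Let $Y_r\sim N(r,r)$, $\psi(r)=\E\lc Y_r$ and $\mm(r)=\E\tanh Y_r$. The density of $|Y_r|$ is
proportional to $\cosh(y)e^{-y^2/(2r)}$, and given $|Y_r|$ the sign of $Y_r$ has mean $\tanh|Y_r|$.
Hence $\E(f\tanh)(Y_r)=\E(f\tanh^2)(Y_r)$ for even $f$. Together with
$\frac{\mathrm d}{\mathrm dr}\E f(Y_r)=\E(f'+\frac12f'')(Y_r)$, this gives
\[
\mm(r)=\E\tanh^2Y_r,\qquad \mm'(r)=\E\sech^4Y_r<1,\qquad \psi'=\tfrac12(1+\mm).
\]
Define
\[
\Phi_\beta(q)=\psi(\xi_\beta'(q))-\tfrac12\xi_\beta'(q)-\tfrac{p-1}2\xi_\beta(q),
\quad\text{so that}\quad
\Phi_\beta'(q)=\tfrac12\xi_\beta''(q)\bigl(\mm(\xi_\beta'(q))-q\bigr).
\]
For $\nu=\delta_0$, \eqref{eq:law} gives $\Gamma=\mm\circ\xi_\beta'$ and $G=\Phi_\beta(1)-\Phi_\beta$. By
(P4), $\delta_0$ is the zero-field minimizer exactly when $\Phi_\beta\le0$ on $[0,1]$. Thus
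$\beta_1=\inf\{\beta:\max\Phi_\beta>0\}$. From now on $\xi$ and $\Phi$ without subscript refer to $\beta_1$.

\begin{lemma}\label{lem:triple}
One has $0<\beta_1^2/2<2\log2$. The function $\Phi$ vanishes at one point $\mu\in(0,1)$ and is negative
on the rest of $(0,1]$. Moreover $\mm(\xi'(\mu))=\mu$ and $(\mm\circ\xi')'(\mu)<1$.
\end{lemma}

\begin{proof}
Since $\mm(r)<r$, we have $\Phi_\beta'(q)<0$ whenever $0<\xi_\beta'(q)\le q$. So $\beta_1>0$, and
$\Phi_\beta<0$ on a punctured neighbourhood of $0$ that is uniform for bounded $\beta$. From
$\psi(r)>r-\log2$ we get $\Phi_\beta(1)>\beta^2/4-\log2$, so $\beta_1$ is finite. By continuity,
$\Phi\le0$ and $\Phi(\mu)=0$ for some $\mu>0$. In particular $\beta_1^2<4\log2$. As $\Phi'(1)<0$, we have
$\mu<1$ and $\Phi'(\mu)=0$.

An integration by parts shows that $r\mm'(r)/\mm(r)$ is the mean of
\[
\frac y{\sinh y}\cdot\frac{\int_0^y\sech^3}{\int_0^y\sech^2}
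\]
under the density on $(0,\infty)$ proportional to $\sinh(y)\tanh(y)e^{-y^2/(2r)}$. Both factors decrease
strictly, the second being a weighted average of $\sech$ over $[0,y]$. The $r$-derivative of the mean
is the covariance with $y^2/(2r^2)$, which is negative. Hence $\log(\mm(\xi'(q))/q)$ is strictly concave
in $\log q$. It has the sign of $\Phi'$, so it is negative near $0$, positive somewhere in $(0,\mu)$, and
zero at $\mu$. Its signs are therefore $-,+,-$, and its slope at $\mu$ is negative. Since
$\Phi(0)=\Phi(\mu)=0$, the lemma follows.
\end{proof}

Put $\Lambda=\xi'(\mu)$ and $\omega=\xi''(\mu)$, so that $\Lambda\mu=p\xi(\mu)$ and
$\omega\mu=(p-1)\Lambda$. With $Y=Y_\Lambda$, define
\begin{gather*}
w=\E\sech^4Y,\qquad v=\E[\tanh^2Y\sech^2Y],\qquad B=w-v,\\
D=\Var(\lc Y)-(p-1)\xi(\mu),\qquad
\beta_1^2\AS=\frac{\xi(\mu)^2}D,\qquad \beta_1^2\AF=\xi(\mu)+\frac{\Lambda^2B}{1-\omega B}.
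\end{gather*}
The last assertion of Lemma~\ref{lem:triple} reads $\omega w<1$.

\begin{lemma}[The sign]\label{lem:sign}
One has $0<\omega B<1$, $D>0$ and $\AF>\AS$.
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $|Y|$ and $k(y)=y\tanh(y)/\Lambda-1$. Then $(\rho\tanh)'=-k\rho$, so
$\E[fk]=\E[f'\tanh]$ for smooth even $f$ with $f'$ bounded, all functions being evaluated at $Y$. Taking
$f=1$ gives $\E k=0$. Taking $f=\sech^2$ gives
\[
\Lambda^{-1}\E[Y\tanh Y\sech^2Y]=\E\sech^2Y-2v=B .
\]
So $0<\omega B<\omega w<1$. The choices $f=\lc$ and $f=k$ give $\Cov(\lc,k)=\mu$ and
$\Var k=\mu/\Lambda+B$. Put $e=\Lambda B/\mu$, so that $\omega B=(p-1)e$ and $\Lambda^2B=pe\,\xi(\mu)$.
Since $\lc$ is not an affine function of $k$, Cauchy--Schwarz gives
$\Var(\lc Y)>\mu^2/\Var k=p\xi(\mu)/(1+e)$. Therefore
\[
D>\xi(\mu)\,\frac{1-(p-1)e}{1+e}=\frac{\xi(\mu)^2}{\beta_1^2\AF}>0 .\qedhere
\]
\end{proof}

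\subsection{The spin-glass side}

\begin{proposition}\label{prop:SG}
For $\beta=\beta_1+b$ with $b\downarrow0$,
\[
\PM(\beta)-\tfrac12\AS b^2-o(b^2)\le F^0(\beta,0)<\PM(\beta).
\]
\end{proposition}

\begin{proof}
At $(\beta,q)=(\beta_1,\mu)$ we have $\beta\,\partial_\beta\Phi_\beta(q)=\Lambda\mu-(p-1)\xi(\mu)=\xi(\mu)$.
So $\Phi_\beta(\mu)>0$ for small $b>0$, and $\delta_0$ is not the minimizer. This is the upper bound.

Both $\Par(\nu,0)$ and $\Gamma\in C^1[0,1]$ depend continuously on $(\beta,\nu)$. At fixed $\beta$ this
follows from (P2), (P3) and Gronwall's inequality for $X$. The time change
$s\mapsto(\beta/\bar\beta)^{2/(p-1)}s$ reduces the general case to one fixed $\bar\beta>\beta$, since
the added final interval has $\alpha=1$ and shifts $u$ by a constant.

The zero-field minimizer at $\beta_1+b$ therefore tends to $\delta_0$, and its $\Gamma$ tends to
$\mm\circ\xi'$ in $C^1$. By (P4) and Lemma~\ref{lem:triple}, its support lies within $o(1)$ of
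$\{0,\mu\}$. The slopes of $\mm\circ\xi'$ at these two points are $0$ and $\omega w<1$. So $\Gamma(q)=q$
has at most one solution near each of them, and the solution near $0$ is $0$. The minimizer is thus
$x\delta_0+(1-x)\delta_q$, with $x\to1$ and $q\to\mu$. With $r=\xi_\beta'(q)$, the Cole--Hopf formula
gives its value as
\[
\log2+\frac1x\log\E\cosh^x(\sqrt r\,g)+\frac12\bigl[\xi_\beta(1)-r+(1-x)(p-1)\xi_\beta(q)\bigr].
\]
At $x=1$ this expression equals $\PM(\beta)$. Its first $x$-derivative there is $\Phi_\beta(q)$, and its
second is $\Var(\lc Y_r)-2\psi(r)+r$, which tends to $D$ because $\Phi(\mu)=0$. Hence
\[
F^0(\beta,0)=\PM(\beta)-(1-x)\Phi_\beta(q)+\tfrac12\bigl(D+o(1)\bigr)(1-x)^2 .
\]
Finally $\Phi_\beta(q)\le\Phi_\beta(q)-\Phi(q)=(\xi(\mu)/\beta_1+o(1))b$. Minimizing the resulting
quadratic in $1-x$ gives the lower bound.
\end{proof}

\subsection{The ferromagnetic side}

For $m\in[0,1]$ put $\mathcal F(m)=\beta j_0m^p+\inf_h\{F^0(\beta,h)-hm\}$.

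\begin{proposition}\label{prop:FM}
Let $\beta=\beta_1+b$ and $j_0=\beta_1/2+\delta$, with $b\downarrow0$ and $0\le\delta=O(b^2)$. Then
\[
\sup_{m_1\le m\le1}\mathcal F(m)\le\PM(\beta)-\tfrac12\AF b^2+\beta_1\mu^p\delta+O(b^3).
\]
\end{proposition}

\begin{proof}
Write $\beta=e^s\beta_1$ and $\epsilon=1/(p-1)$. Define $\xi^*$ by $\xi^*(\xi'(q))=(p-1)\xi(q)$. It is
homogeneous of degree $1+\epsilon$, and its first two derivatives at $\Lambda$ are $\mu$ and $1/\omega$.
Apply (P1) with the trial measure $\delta_q$ and the field $h=e^s\xi'(m)$, and put $r=e^{2s}\xi'(q)$. This
gives $\mathcal F(m)\le\PM(\beta)+\beta\delta m^p+U(h,r,s)$, where
\[
U(h,r,s)=\E\lc(h+\sqrt r\,g)-\tfrac12r-e^{-\epsilon s}\xi^*(h)+\tfrac12e^{-2\epsilon s}\xi^*(r).
\]
Outside any fixed neighbourhood of $\mu$ we choose $q=m$. Then $U\to\Phi(m)$ uniformly, and by
Lemma~\ref{lem:triple} the limit is bounded above by a negative constant on that part of $[m_1,1]$.

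At $(\Lambda,\Lambda,0)$ the function $U$ and its gradient vanish, and
\begin{gather*}
U_{hh}=w+v-\frac1\omega,\qquad U_{hr}=-v,\qquad U_{rr}=v-\frac w2+\frac1{2\omega},\\
U_{hs}=-U_{rs}=\frac\Lambda\omega,\qquad U_{ss}=\epsilon\,\xi(\mu).
\end{gather*}
Let $c=1/\omega-w>0$. On the increment $(\eta,\eta+d,s)$ the Hessian form equals
\[
-\frac c2(\eta-d)^2+\frac{1-\omega B}\omega\,d^2-\frac{2\Lambda}\omega\,sd+\epsilon\,\xi(\mu)s^2 .
\]
For $m$ near $\mu$ put $\eta=h-\Lambda$, and choose $q\in(0,1)$ so that $r=h+d$ with
$d=\Lambda s/(1-\omega B)$. Since $\Lambda^2/\omega=\epsilon p\,\xi(\mu)$, the last three terms then add up
to $-\beta_1^2\AF s^2$. The Taylor remainder is $O(|\eta-d|^3+s^3)$, and $s=b/\beta_1+O(b^2)$. So on a
small fixed neighbourhood of $\mu$,
\[
U\le-\tfrac12\AF b^2-\tfrac c8(\eta-d)^2+O(b^3).
\]
There we also have $\beta\delta m^p=\beta_1\mu^p\delta+O(\delta|\eta-d|+\delta b)$, and this error is at
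most $\frac c8(\eta-d)^2+O(b^3)$. Adding the two bounds completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p}}

Lemma~\ref{lem:sign} gives $\AF>\AS$. At both temperatures $\beta j_0\to\beta_1^2/2<2$ as
$\delta\downarrow0$. So for small $\delta$,
\begin{equation}\label{eq:small}
\beta j_0m^p<m^2/2\qquad\text{for }m\in\mathcal M_1\setminus\{0\}.
\end{equation}

\paragraph{The warm point.} Let $\beta=2j_0=\beta_1+2\delta$. Then $\beta J_I\sim N(a,a)$ with
$a=\xi_\beta(1)p!/N^{p-1}$. Let $P$ be the law of a standard Gaussian vector $(g_I)$, and let $P'$ be the
law of $(g_I+\sqrt a\,\tau_I)$, with $\tau$ uniform on $\{\pm1\}^N$ and independent of $(g_I)$. Their
log-likelihood ratio
\[
\ell(g)=\log\Bigl(2^{-N}\sum_\sigma\exp\sum_I\bigl(\sqrt a\,g_I\sigma_I-a/2\bigr)\Bigr)
\]
is Lipschitz with squared constant at most $N\xi_\beta(1)$. We have $\E_P\ell=-N\Delta+o(N)$, where
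$\Delta=\PM(\beta)-F^0(\beta,0)>0$ by Proposition~\ref{prop:SG}. The substitution
$\sigma_i\mapsto\sigma_i\tau_i$ gives $\E_{P'}\ell=\E\log Z_N-N\PM(\beta)+O(1)$.

Now $\E_{P'}\ell\ge0$ is the relative entropy of $P'$ with respect to $P$. The entropy inequality and
Gaussian concentration give, for $t>0$,
\[
-t\,\E_P\ell\le t(\E_{P'}\ell-\E_P\ell)\le\E_{P'}\ell+t^2N\xi_\beta(1)/2 .
\]
With $t=\Delta/\xi_\beta(1)$ we obtain $\liminf_NN^{-1}\E\log Z_N\ge\PM(\beta)+\Delta^2/\beta^2$.

On the other hand, \eqref{eq:small} and $\I(m)\ge m^2/2$ show that the configurations with
$m\in\mathcal M_1$ contribute at most $(N+1)e^{N\PM(\beta)+O(1)}$ to $\E Z_N$. Markov's inequality for
their contribution and Gaussian concentration for $\log Z_N$ prove~(i).

\paragraph{The cold point.} Let $\beta=\beta_1+b$ with $b^2=4\beta_1\mu^p\delta/(\AF-\AS)$, so that
$b>2\delta$ for small $\delta$. By Propositions~\ref{prop:SG} and~\ref{prop:FM},
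\[
F^0(\beta,0)-\sup_{[m_1,1]}\mathcal F\ge\tfrac12(\AF-\AS)b^2-\beta_1\mu^p\delta-o(\delta)
=\beta_1\mu^p\delta-o(\delta)>0 .
\]
Using the zero-field minimizer as a trial measure, with $u_{xx}\le1$, gives
$F^0(\beta,h)\le F^0(\beta,0)+h^2/2$. The choice $h=m$ and~\eqref{eq:small} then give
$\mathcal F(m)<F^0(\beta,0)$ on $(0,m_1]$ as well.

Fix such a $\delta$, and let $\varepsilon>0$. By compactness, $[\varepsilon,1]$ is a finite union of
intervals $\mathcal J$, each with a field $h$ such that
\[
C_{\mathcal J}+F^0(\beta,h)<F^0(\beta,0),\qquad C_{\mathcal J}:=\sup_{m\in\mathcal J}(\beta j_0m^p-hm).
\]
The configurations with $\pm m\in\mathcal J$ contribute at most $e^{NC_{\mathcal J}+O(1)}Z_N^0(\beta,\pm h)$
to $Z_N$, and $F^0$ is even in $h$. Jensen's inequality gives $\E\log Z_N\ge\E\log Z_N^0(\beta,0)$, because
$\E\gibbs{\sigma_I}=0$ in the centred model by gauge symmetry. Gaussian concentration now yields
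$\E\gibbs{\ind\{|m|\ge\varepsilon\}}\to0$. This proves~(ii).\qed

\section{Discussion}

Lemmas~\ref{lem:triple} and~\ref{lem:sign} never use that $p$ is an integer. The inequalities
$0<\omega B<1$ and $\AF>\AS$ therefore hold for every real $p>2$, which settles the sign question left
open in~\cite{NishimoriP,Pei}.

Proposition~\ref{prop:key} relies on the Gaussian factor in~\eqref{eq:law}, which is special to a gap
that begins at the origin. We do not know whether a similar argument excludes the other gaps.

\end{document}
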